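\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}

\title{The planar two-loop all-plus gluon amplitude at arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the leading colour two-loop Yang-Mills amplitude for $n$ positive-helicity gluons in closed form, for every $n\geq4$ and any spin dimension $d_s$. Its rational part was previously known only for $n\le7$. The derivation also establishes the conjecture of Badger, Mogull and Peraro that the rational part is the coefficient of $(d_s-2)^2$.
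\end{abstract}

\section{Introduction}

In this paper we compute a complete two-loop amplitude of pure Yang-Mills theory for an arbitrary number of gluons. Two-loop amplitudes are needed for NNLO predictions of multi-jet production, and they have mostly been obtained one multiplicity at a time. The planar five-parton benchmarks of Badger et al.~\cite{LL}, whose gluonic part is organised in powers of $d_s-2$, were followed by analytic expressions at leading colour~\cite{5planar} and at full colour~\cite{5full}. For six gluons the maximal-weight MHV terms have been bootstrapped~\cite{boot}, and all planar helicity amplitudes have recently been evaluated numerically~\cite{6num}.

The all-plus configuration has led the way at each step. It is known for all $n$ at one loop~\cite{BCDK,Mahlon}, and at two loops for four~\cite{4pt}, five~\cite{5pt}, six~\cite{6pt} and seven~\cite{7pt} gluons. Dunbar, Jehu and Perkins obtained the polylogarithms for all $n$ from four-dimensional cuts, assuming that infrared consistency fixes the terms which those cuts miss~\cite{DJP}. They left the rational part open. Badger, Mogull and Peraro conjectured that the finite remainder has the form $(d_s-2)P_n+(d_s-2)^2R_n$, with $P_n$ polylogarithmic and $R_n$ the rational part~\cite{BMP}. Kosower and P\"ogel tested this separability conjecture through seven points~\cite{KP}. Rational terms for all $n$ have been found for subleading colour structures and for theories with special matter content~\cite{DPS,CAB}. To our knowledge the leading colour rational part is unknown beyond seven gluons.

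Here we obtain the whole leading colour amplitude through $\cO(\eps^0)$, given in Eqs.~\eqref{r0}--\eqref{r2}, without assuming either conjecture. We start from Feynman graphs in a self-dual background. The propagator identities are those of instanton calculus~\cite{BCCL}, and the one-loop currents extend Mahlon's~\cite{Mahlon}. That two-loop graphs can collapse to one-loop ones in a self-dual field was seen for constant abelian fields in~\cite{DS}. Beyond the Feynman rules and standard one-loop integrals, we use ultraviolet and infrared power counting and, for the $d_s=2$ component only, the supersymmetric Ward identity. External momenta are generic and four-dimensional.

\section{Two-loop integrands in a self-dual background}

\subsection{Reduction of the vacuum graphs}

On-shell amplitudes are generated by the connected vacuum graphs $W=-\log Z$ in a background that solves the classical field equations~\cite{bg}. For positive helicities the background is self-dual. We use background Feynman gauge in $d=4-2\eps$ dimensions and set $\kappa=d_s-2$. The signature is Euclidean with plane waves $e^{p\cdot x}$, so that $p^2$ is the usual Minkowski invariant.

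Four-vectors are $2\times2$ matrices $V=V^\mu\sigma_\mu$. A bar denotes the adjugate, and $\tr$ is the spinor trace. Thus $p_i=|i\ra[i|$, $\bar p_i=|i]\la i|$ and $s_{ij}=\la ij\ra[ji]$. The Schouten identities read $|j\ra\la i|-|i\ra\la j|=\la ij\ra$ and $|j][i|-|i][j|=[ij]$.

Self-duality means that the four-dimensional covariant derivative obeys $\D\bar\D=\D^2$ and $\bar\D\D=\D^2+F$, with $\tr F=0$. The $(-2\eps)$-dimensional momentum of a line acts as a mass $m$. Define
\begin{equation}
G=(\D^2-m^2)^{-1},\qquad \cG=(\D^2+F-m^2)^{-1}=G+H,\qquad h=\tfrac12\tr H .
\end{equation}
These satisfy
\begin{equation}
\D\cG=G\D,\qquad \cG\bar\D=\bar\D G,\qquad \bar\D G\D=1+m^2\cG .
\label{inter}
\end{equation}
The gluon propagator is $-G_{MN}$. Its four-dimensional block is $G_{\mu\nu}=\frac12\tr(\sigma_\mu\cG\bar\sigma_\nu)=G\delta_{\mu\nu}+H_{\mu\nu}$, and the remaining block is $G$ times the identity. Let $k$ and $k'$ denote $\D$ placed to the left and to the right of a propagator. Eq.~\eqref{inter} gives
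\begin{gather}
k^MG_{MN}=k'_NG,\qquad k'^NG_{MN}=k_MG,\qquad G_{\mu\nu}+G_{\nu\mu}=2(G+h)\delta_{\mu\nu},\label{ward}\\
X_{\mu\nu}\,k^\mu k'^\nu G=\tfrac14X_{\mu\nu}(\delta^{\mu\nu}+m^2G^{\mu\nu})
\quad\text{for any }X_{\mu\nu}=\tfrac12\tr(\sigma_\mu X\bar\sigma_\nu).\label{sd}
\end{gather}
We also need an adjoint fermion with $n_f$ states, whose propagator is proportional to
\begin{equation}
\begin{pmatrix}0&G\D\\ \bar\D G&0\end{pmatrix}+\slashed m\begin{pmatrix}G&0\\0&\cG\end{pmatrix},\qquad \slashed m^2=-m^2 .
\label{ferm}
\end{equation}

\paragraph{Reducible graphs.} Closing two legs of the three-gluon vertex and using \eqref{ward} gives
\[
(k+k')_MG_{NN}+(k-2k')^NG_{NM}+(k'-2k)^NG_{MN}=(d_s-1)(k+k')_MG .
\]
The ghost and the fermion contribute $-1$ and $-n_f$ times $(k+k')_MG$. The one-loop current is therefore $\kappa-n_f$ times that of a real scalar. The reducible graphs sum to $(\kappa-n_f)^2W_{\rm red}$, where $W_{\rm red}$ is two scalar loops joined by a gluon.

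\paragraph{Irreducible graphs.} Write
\[
(X_1,X_2,X_3)=g_s^2\int_{x,x'}f^{abc}f^{a'b'c'}X_1^{aa'}(x,x')X_2^{bb'}(x,x')X_3^{cc'}(x,x'),
\]
which is symmetric in its entries. Integration by parts gives $\sum_rk_r=\sum_rk'_r=0$. Define
\begin{gather*}
E_0=(1,G,G),\qquad E_1=(1,G,h),\\
U_0=(m^2G,G,G),\qquad U_1=(m^2h,G,G),\qquad U_2=(m^2G,G,h),\\
V_1=\tfrac14(m^2H_{\mu\nu},H^{\mu\nu},G),\qquad V_2=\tfrac14(m^2G,H_{\mu\nu},H^{\mu\nu}).
\end{gather*}
By \eqref{sd},
\[
Z_1\equiv(\D^\mu G\D^\nu,G,G_{\mu\nu})=E_0+E_1+U_0+U_1+U_2+V_1 .
\]
Each unit of $d_s$ adds an adjoint scalar, whose sunset graph is
\[
-\tfrac14(k_1-k_2)^M(k_1'-k_2')^N\,(G,G,G_{MN})=\tfrac14E_0-Z_1+U_0 .
\]
Here we used $(k_1-k_2)(k_1'-k_2')=2k_1k_1'+2k_2k_2'-k_3k_3'$ and \eqref{ward}. The $d_s$-dependent part of the quartic vertex graph is $\frac14d_s(d_s-1)E_0+2d_sE_1$. In pure Yang-Mills theory we therefore have $W=W^{[0]}+\kappa W^{[1]}+\kappa^2W^{[2]}$ with
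\begin{equation}
W^{[2]}=W_{\rm red}+\tfrac14E_0,\qquad W^{[1]}=E_1-U_1-U_2-V_1 .
\label{W12}
\end{equation}

To find $W^{[0]}$ we add the fermion sunset. With the fermion on lines 1 and 2, it equals $-n_f/2$ times the sum of four normalised Dirac traces:
\begin{align*}
-(k_1^\mu k_2'^\nu+k_2^\mu k_1'^\nu)\,(G,G,G_{\mu\nu})&=2Z_1-E_0-U_0,\\
-\tfrac12(d_s-4)(k_1\cdot k_2+k_1'\cdot k_2')\,(G,G,G)&=\tfrac12(d_s-4)(E_0+U_0),\\
m_{12}\,(G^{\mu\nu},G,G_{\mu\nu})&=-2(U_0+2U_2+V_2),\\
\tfrac12(d_s-6)\,m_{12}\big[(G,G,G)+\tfrac14(G^{\mu\nu},G_{\mu\nu},G)\big]&=\tfrac12(d_s-6)(\tfrac12V_2-V_1-U_0-U_1).
\end{align*}
Here $m_{12}=\frac12(m_3^2-m_1^2-m_2^2)$ and the $k_r$ are four-dimensional. The first two lines come from the first term of \eqref{ferm} and the last two from its second term. The gluon index is four-dimensional in the first and third lines and extra-dimensional in the others.

The all-plus amplitude vanishes in supersymmetric theories~\cite{SWI}. For $d_s=10$, $n_f=8$ the fermion sunset is $-16E_0-8E_1+8U_2+4V_2$, and $W_{\rm red}$ drops out. Hence
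\begin{equation}
W^{[0]}=8U_1+8V_1-4V_2 .
\label{W0}
\end{equation}
The choice $d_s=6$, $n_f=4$ gives the same answer, which checks the algebra. Eqs.~\eqref{W12} and \eqref{W0} are exact in $\eps$.

\subsection{Colour-ordered propagators}

Labels are periodic modulo $n$. Introduce dual points with $p_i=x_i-x_{i-1}$, a dual loop momentum $y$, and
\[
\ell_a=y-x_a,\qquad D_a=\ell_a^2-m^2,\qquad P_{ij}=p_i+\dots+p_j,\qquad t_{ij}=P_{ij}^2 .
\]
Choose a reference spinor $|q\ra$ and scale the spinors so that $\la iq\ra=1$. Then $|j\ra-|i\ra=\la ij\ra|q\ra$. Set
\[
\rho_a=\la a\,a{+}1\ra,\qquad |\psi_a]=\bar\ell_a|q\ra,\qquad |u_{ab}]=|\psi_a]-|\psi_b]=\sum_{a<i\le b}|i].
\]
Summing the $\rho_k$ gives
\begin{equation}
\sum_{a<k<i}\rho_k[u_{ak}|=\la i|(\ell_i-\ell_a),\qquad \sum_{i\le k<b}\rho_k[u_{kb}|=\la i|(\ell_i-\ell_b).
\label{sums}
\end{equation}

The Berends-Giele current of gluons $a+1,\dots,b$ is $|q\ra[u_{ab}|/(\rho_{a+1}\cdots\rho_{b-1})$~\cite{BG}. We represent an operator in the fundamental representation by an upper triangular matrix. Its $(a,b)$ entry is the term containing those gluons, multiplied by $\rho_{a+1}\cdots\rho_b$. Operator products become matrix products, and for $a\le b$
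\begin{equation}
\D_{ab}=\ell_a\delta_{ab}+|q\ra[u_{ab}|\rho_b,\quad
(\D^2)_{ab}=\ell_a^2\delta_{ab}+[\psi_a\psi_b]\rho_b,\quad
F_{ab}=|u_{ab}][u_{ab}|\rho_b .
\end{equation}
A closed loop carrying all $n$ gluons gives $\Tr X/(\rho_1\cdots\rho_n)$, where $\Tr X=\sum_{a=1}^nX_{a,a+n}$. This trace is cyclic at fixed $y$.

We describe a strictly triangular $X$ by its reduced kernel $\hat X$, defined by $X_{ab}=\rho_b\sum_{a<i\le j\le b}\hat X_{ij}$. For example, $\hat F_{ii}=|i][i|$ and $\hat F_{ij}=|i][j|+|j][i|$ for $i<j$. Carrying out the sums over $\rho_k$ gives
\begin{gather}
\widehat{XY}_{il}=\sum_{j<k}\hat X_{ij}\la jk\ra\hat Y_{kl},\qquad
\Tr XY=\sum_{i=1}^n\ \sum_{i\le j<k\le l<i+n}\hat X_{ij}\la jk\ra\hat Y_{kl}\la li\ra,\label{prod}\\
\widehat{\D X}_{ij}=\ell_{i-1}\hat X_{ij}+\sum_{k>i}|k\ra[i|\,\hat X_{kj},\qquad
\widehat{X\D}_{ij}=\ell_j\hat X_{ij}-\sum_{k<j}|k\ra[j|\,\hat X_{ik}.\label{DX}
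\end{gather}

Now define
\[
(G_0)_{ab}=\frac{\delta_{ab}}{D_a}+\rho_b\sum_{a<i\le b}\gamma_i,\qquad
\gamma_i=-\frac{[i\psi_i]}{D_{i-1}D_i},\qquad
\hat K_{ij}=-\frac{[ij]}{D_{j-1}D_j}.
\]
At $m=0$, $G_0$ is Mahlon's double-off-shell current~\cite{Mahlon}. The Schouten identity gives the first of the following relations, and multiplying it by $\ell_i$ gives the second:
\begin{equation}
\frac{\la q|}{D_{i-1}}-\frac{\la q|}{D_i}-\gamma_i\la i|=\frac{[i|\bar\ell_i}{D_{i-1}D_i},\qquad
\frac{[\psi_{i-1}|}{D_{i-1}}-\frac{[\psi_i|}{D_i}+\gamma_i\la i|\ell_i=-\frac{m^2[i|}{D_{i-1}D_i}.
\label{edge}
\end{equation}
For $a<b$, Eq.~\eqref{sums} gives
\[
\frac{[(\D^2-m^2)G_0]_{ab}}{\rho_b}=\frac{[\psi_a\psi_b]}{D_b}+\sum_{a<i\le b}\gamma_i\big(\la i|\ell_i|\psi_a]-m^2\big)
=m^2\sum_{a<i\le b}\frac{[u_{ai}\,i]}{D_{i-1}D_i}.
\]
In the last step the first term was written as a telescoping sum over $i$ and \eqref{edge} was applied. Thus $(\D^2-m^2)G_0=1-m^2K$, and the exact propagator is
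\begin{equation}
G=G_0+m^2N+m^4GK^2,\qquad N=G_0K .
\label{G}
\end{equation}
In $N_{ab}/\rho_b$ the coefficient of $-1/(D_{j-1}D_j)$ is $[u_{aj}\,j]/D_a+\sum_{a<i<j}\gamma_i\la i|(\ell_i-\ell_j)|j]$. The same telescoping, with both relations \eqref{edge}, gives for $i<j$
\begin{equation}
\hat N_{ij}=-\frac{[i|\bar\ell_i\ell_j-m^2|j]}{D_{i-1}D_iD_{j-1}D_j}
=-\frac{[ij]}{D_{i-1}D_{j-1}D_j}+\frac{[i|\bar\ell_iP_{i+1,j-1}|j]}{D_{i-1}D_iD_{j-1}D_j}.
\label{N}
\end{equation}

\section{Evaluation of the two-loop $n$-gluon amplitude}

\subsection{Colour decomposition and analytic result}

We expand the unrenormalised leading colour amplitude as
\[
\mathcal A=g_s^{n-2}\sum_L\Big(\frac{N_c\alpha_s}{4\pi}(4\pi)^\eps e^{-\eps\gamma_E}\Big)^L\sum_{\sigma\in S_n/Z_n}\tr(T^{a_{\sigma(1)}}\cdots T^{a_{\sigma(n)}})\,A^{(L)}(\sigma)
\]
and write
\begin{equation}
A^{(1)}=\frac{-i\,\kappa\,w^{(1)}}{\la12\ra\cdots\la n1\ra},\qquad
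A^{(2)}=\frac{-i\,(w^{[0]}+\kappa w^{[1]}+\kappa^2w^{[2]})}{\la12\ra\cdots\la n1\ra}.
\end{equation}
The common phase is a convention. With $\int_y=e^{\eps\gamma_E}\int d^dy/(i\pi^{d/2})$, the one-loop amplitude is~\cite{BCDK,Mahlon}
\[
w^{(1)}=\int_y\Tr\log(\D^2-m^2)=\frac16\sum_{1\le i<j<k<l\le n}\la ij\ra[jk]\la kl\ra[li]+\cO(\eps).
\]
Up to terms of $\cO(\eps)$, our result is
\begin{align}
w^{[0]}&=0,\label{r0}\\
w^{[1]}&=-w^{(1)}\frac{c_\eps}{\eps^2}\sum_{i=1}^n(-s_{i,i+1})^{-\eps}+\frac16\sum_{i=1}^n\sum_{j=i+2}^{i+n-3}C_{ij}\,{\rm Ls}_{ij},\label{r1}\\
w^{[2]}&=-\frac1{72}\sum_{i=1}^n\ \sum_{i<j<k<l<i+n}\la jk\ra\la li\ra\Big(\tr(b_{ij}b_{kl})-\frac92[ij][kl]\Big).\label{r2}
\end{align}
In \eqref{r1}, $w^{(1)}$ is kept to all orders in $\eps$ and $c_\eps=e^{\eps\gamma_E}\Gamma(1+\eps)\Gamma^2(1-\eps)/\Gamma(1-2\eps)$.

The rational part \eqref{r2} is built from the $2\times2$ matrices
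\begin{gather}
b_{ij}=\bigg[\Big(\frac{P_{ij}}2-\frac{P_{i+1,j}\,\Theta_{i+1,j-1}}{t_{i+1,j}}\Big)|j][i|
+\Big(\frac{P_{ij}}2-\frac{P_{i,j-1}\,\bar\Theta_{i+1,j-1}}{t_{i,j-1}}\Big)|i][j|\bigg]\frac{\bar P_{ij}}{t_{ij}},\label{b}\\
\Theta_{ij}=\frac{f_{ij}^{\,2}}{t_{ij}},\qquad f_{ij}=\sum_{i\le k<l\le j}\bar p_kp_l .\nonumber
\end{gather}
The terms containing $\Theta$ are omitted from \eqref{b} when $j\le i+2$. The square of $f$ also occurs in the one-loop single-minus amplitude~\cite{last}.

The polylogarithmic part is the one proposed in~\cite{DJP}, with its coefficients in a different form:
\begin{align}
C_{ij}&=\frac1{\la ji\ra}\sum_{j<k\le l<r\le s<i+n}\la jk\ra\la lr\ra\la si\ra\,\tr(\hat F_{kl}\hat F_{rs}),\label{C}\\
{\rm Ls}_{ij}&=\sum_{\tau=t_{ij},\,t_{i+1,j-1}}\Big[\Li_2\Big(1-\frac{\tau}{t_{i,j-1}}\Big)+\Li_2\Big(1-\frac{\tau}{t_{i+1,j}}\Big)\Big]\nonumber\\
&\quad-\Li_2\Big(1-\frac{t_{ij}\,t_{i+1,j-1}}{t_{i,j-1}\,t_{i+1,j}}\Big)+\frac12\log^2\frac{t_{i,j-1}}{t_{i+1,j}}.
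\end{align}
The result is independent of $|q\ra$ and has the correct helicity weights, so the normalisation $\la iq\ra=1$ can be dropped in it. The next two subsections derive it.

\subsection{Evaluation of the $(d_s-2)^2$ component}

We need the one-loop quantities $\int_yG$ and $J_\mu=\int_y\{\D_\mu,G\}$. The contributions of $G_0$ are scaleless. The other terms in \eqref{G} contain $m^2$ and are infrared finite. Each is $\eps$ times an integral in higher dimensions, so only ultraviolet poles survive. The term $m^4GK^2$ has none, and for $m^2N$ we use, up to $\cO(\eps)$,
\begin{equation}
\int_y\frac{m^2\{1,\,y\}}{D_aD_bD_c}=\Big\{\frac12,\ \frac{x_a+x_b+x_c}6\Big\},\qquad
\int_y\frac{m^2y^\mu y^\nu}{D_aD_bD_cD_e}=\frac{\delta^{\mu\nu}}{12}.
\label{ints}
\end{equation}
This gives $\int_yG=S+\cO(\eps)$ with $\hat S_{ij}=-\frac12[ij]$. With $Q=P_{i+1,j-1}$, Eqs.~\eqref{DX} and \eqref{N} give
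\begin{equation}
\hat J_{ij}=-\tfrac16[ij](p_i+Q-p_j)+\tfrac13Q|j][i|-\tfrac12Q\hat F_{ij}
=-\tfrac13\big(Q+\tfrac12p_i+\tfrac12p_j\big)\hat F_{ij}
\label{J}
\end{equation}
for $i<j$, and $\hat J_{ii}=0$. The three terms come from the triangle in \eqref{N}, the box in \eqref{N}, and the sums in \eqref{DX}.

Let $\nabla_\mu=[\D_\mu,\,\cdot\,]$. At leading colour \eqref{W12} becomes
\[
w^{[2]}=\tfrac14\Tr S^2-\tfrac14\Tr\big(J^\mu G^{\rm adj}_{\mu\nu}J^\nu\big).
\]
Suppose a matrix field $B$ solves $J=(\nabla_\mu B)\sigma^\mu$, as in the first-order form of the theory~\cite{CS}. Then \eqref{inter} gives $\cG\bar J=\bar\nabla\,\nabla^{-2}\bar B$. One integration by parts cancels the propagator, so that
\begin{equation}
w^{[2]}=\tfrac14\Tr S^2+\tfrac18\Tr\tr(B\bar B).
\label{BB}
\end{equation}

It remains to find $B$. Put $\hat B_{ij}=-\frac13b_{ij}$ with $b_{ii}=0$, and define
\[
L_{ij}=\tfrac12P_{ij}|j]-\sum_{i\le k<j}b_{kj}|k\ra,\qquad R_{ij}=\tfrac12P_{ij}|i]-\sum_{i<k\le j}b_{ik}|k\ra .
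\]
By \eqref{DX} and \eqref{J}, the equation for $B$ is
\begin{equation}
b_{ij}P_{ij}=\big(\tfrac12P_{ij}|j]+L_{i+1,j}\big)[i|+\big(\tfrac12P_{ij}|i]+R_{i,j-1}\big)[j| .
\label{beq}
\end{equation}
Insert this into $L_{ij}=L_{i+1,j}+\frac12[ij]|i\ra-b_{ij}|i\ra$ and use the Schouten identity. The result is
\begin{equation}
t_{ij}L_{ij}=t_{i+1,j}L_{i+1,j}-\big(P_{ij}|i]+R_{i,j-1}\big)\la i|Q|j].
\label{rec}
\end{equation}
The recursion for $R$ follows by reversing the order of the legs, which maps $f$ to $\bar f$. Both $L$ and $R$ vanish for $j\le i+1$. For $j\ge i+2$ we claim that
\begin{equation}
L_{ij}=-\frac{P_{ij}\Theta_{i,j-1}|j]}{t_{ij}},\qquad R_{ij}=-\frac{P_{ij}\bar\Theta_{i+1,j}|i]}{t_{ij}}.
\label{LR}
\end{equation}

We prove this by induction on $j-i$. Since $\tr f_{ij}=t_{ij}$, the Cayley-Hamilton theorem gives $\Theta=f-\omega$ with $\omega=\det f/t$. For a single leg we set $\Theta=f=\omega=0$. Let unprimed quantities refer to legs $i+1,\dots,j-1$ and primed ones to legs $i,\dots,j-1$, and put $Y=Q+p_i$. Then $f'=f+\bar p_iQ$. After substituting \eqref{LR}, Eq.~\eqref{rec} becomes the relation
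\[
(\omega'-\omega)\,Y=p_i\Theta+Y\bar\Theta\,\bar p_iQ/Y^2
\]
applied to $|j]$. Multiply it on the left by $\bar Y$. The right-hand side becomes
\[
\bar Qp_i\Theta+\bar\Theta\bar p_iQ=\tr(\bar\Theta\bar p_iQ)=(\det f'-\det f)-\omega(Y^2-Q^2)=(\omega'-\omega)Y^2,
\]
which equals the left-hand side. The claim for $R$ follows by reflection.

Eqs.~\eqref{beq} and \eqref{LR} give \eqref{b}. Its trace is proportional to $[i|\Theta|j]+[j|\bar\Theta|i]=0$, so $\bar b=-b$. Inserting $\hat S$ and $\hat B$ into \eqref{BB} and using \eqref{prod} gives \eqref{r2}.

\subsection{Evaluation of the remaining components}

At leading colour two lines of each theta graph border the face carrying the gluons, and the third is free. Label the first two by their dual momenta $y_1,y_2$. Put $z=y_1-y_2$ and $\Delta=z^2-m_3^2$. Summing over the choice of free line in \eqref{W12} and \eqref{W0} gives
\begin{gather}
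U_1\to u_1=\int_{y_1,y_2}\frac{2m_1^2\Tr(h_1G_2)}{\Delta},\qquad
w^{[0]}=8u_1+\int_{y_1,y_2}\frac{2(m_1^2+m_2^2-m_3^2)\Tr\tr(H_1H_2)}{\Delta},\label{w0int}\\
w^{[1]}=-u_1+\frac12\int_{y_2}\Tr\tr(H_2\Omega),\qquad
\Omega=\int_{y_1}\Big[G_1-\frac{m_1^2H_1+(m_1^2+m_3^2)G_1}{\Delta}\Big].\label{w1int}
\end{gather}

\paragraph{Trace identities.} Let $\Phi=\tr F^2$, so that $\Phi_{ab}=-\rho_b\sum_k\rho_k[u_{ak}u_{kb}]^2$. For a $y$-independent field $X_{ab}=\rho_b\xi_{ab}$, the relation $t_{a+1,b}=-\sum_k\rho_k[u_{ak}u_{kb}]$, which follows from \eqref{sums}, gives
\[
(\nabla^2X)_{ab}=\rho_b\sum_{a<k<b}\rho_k[u_{ak}u_{kb}](\xi_{ak}+\xi_{kb}-\xi_{ab}).
\]
For $X=S$ the last bracket is $\frac12[u_{ak}u_{kb}]$. Hence $\nabla^2S=-\frac12\Phi$, and in particular $\Tr\Phi=0$.

Next, \eqref{inter} gives $m^2H=\bar\D G\D-\D^2G$. For scalar $X$, cyclicity then gives $m^2\Tr\tr(XH)=-\Tr(G\nabla^2X)$. The field equation $\nabla^\mu F_{\mu\nu}=0$ gives $\tr(\D F\bar\D)=-\Phi$. Finally $(\D^2+F-m^2)H=-FG$ is traceless. At fixed $y$ we therefore have
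\begin{equation}
\begin{gathered}
\Tr h=0,\qquad \Tr\tr(\D^2H)=-\Tr\tr(FH),\\
m^2\Tr\tr(SH)=\tfrac12\Tr(\Phi G),\qquad m^2\Tr\tr(FH)=-\Tr(\Phi G).
\end{gathered}
\label{traces}
\end{equation}

\paragraph{Collinear wave functions.} Put $y=x_{i-1}+\xi p_i$ and $m=0$, so that $D_{i-1}=D_i=0$. Restrict the indices to $i\le a\le i+n-1$. Consider the columns $\chi_a=1$ and $|\psi_a]$, and the rows $\chi'_a=\rho_a$ and $[\psi'_a|=\rho_a[\psi_a|$. Eq.~\eqref{sums} gives
\begin{equation}
\D\chi=|i\ra[\psi|,\qquad \chi'\D=|i\ra[\psi'|,\qquad \D|\psi]=0,\qquad [\psi'|\bar\D=0 .
\label{waves}
\end{equation}
It follows that $\D^2\chi=0=\chi'\D^2$. These equations identify the residues of the propagators at the two ends of the index range. The end values are $\psi_{i-1}=\xi|i]$ and $\psi_i=-(1-\xi)|i]$, and the scalar vertex $[\psi_{i-1}\psi_i]$ vanishes. Hence
\begin{equation}
D_{i-1}D_i\,H_{a-n,b}\to\frac{|\psi_a][\psi'_b|}{\xi(1-\xi)} .
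\label{res}
\end{equation}
Eq.~\eqref{waves} also holds in the first row and the last column, where the diagonal entry of $\D^2$ vanishes. So the trees with $n-1$ gluons vanish:
\begin{equation}
D_{i-1}D_i\,G_{i,i+n-1}\to0,\qquad D_{i-1}D_i\,\cG_{i,i+n-1}|i]\to0,\qquad D_{i-1}D_i\,[i|\cG_{i,i+n-1}\to0 .
\label{tree}
\end{equation}

\paragraph{Ultraviolet convergence.} At large $y$ the leading terms are $G\sim1/y^2$, $H\sim-F/y^4$ and $\tr H\sim\Phi/y^6$. The overall divergences in \eqref{w0int} and \eqref{w1int} are thus logarithmic, with coefficient $\Tr\Phi=0$. The only subdivergence in \eqref{w0int} is at large $y_2$ in $u_1$, and its coefficient is $\Tr h=0$.

The remaining subdivergence is the integral $\Omega$. Its only pole is proportional to $m_2^2$ times the unit matrix, and drops out because $\Tr h=0$. At $m_2=0$ we expand $G_1=(\Delta+2z\cdot\D+\D^2)^{-1}$ at large $z$, with $\D$ evaluated at $y_2$. Eq.~\eqref{ints} gives $\int m_1^2G_1/\Delta=(-\frac12+\frac13)\D^2$ and $\int m_1^2H_1/\Delta=-\frac12F$. Hence
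\begin{equation}
\Omega\to\Omega_0=S+\tfrac12F+\tfrac13\D^2\qquad(\eps\to0,\ m_2=0).
\label{Om0}
\end{equation}

\paragraph{Infrared convergence.} We use the standard power counting~\cite{IR}. Singular regions have $y_r$ near a side of the null polygon $\{x_a\}$ or near a corner. Near side $i$ the measure scales as $\lambda^4$, with $D_{i-1},D_i\sim\lambda^2$ and $m\sim\lambda$. Near corner $a$ it scales as $\lambda^8$, with $D_a\sim\lambda^4$ and $D_{a\pm1},m\sim\lambda^2$. There are three cases.
\begin{enumerate}
\item One loop is near the polygon. The divergence is at most logarithmic, and a factor of that loop's $m$ removes it. It is also absent if the loop is $G$. Indeed, by \eqref{G} every off-diagonal term of $G$ contains either $m^2$ or the numerator $[i\psi_i]$, which vanishes on side $i$.

\item Both loops are near the polygon and each carries at least two gluons. Then $\Delta$ is small only if $y_1$ and $y_2$ approach the same side, end points included. Only one of the loops contains both denominators of that side, and $\Delta$ at most makes up for the missing one. The divergence is again at most logarithmic. It is removed by the factors $m_r^2$ that accompany every $1/\Delta$.

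\item One loop carries at most one gluon, and so is a vertex or self-energy insertion. A self-energy is integrated first. Up to logarithms it scales like the adjacent denominator, and so it cancels the doubled propagator. Here the joint region can be logarithmic even with the factors $m_r^2$ included. However, its coefficient contains either $[i\psi_i]$ or one of the trees \eqref{tree}. It therefore vanishes along the side, and hence also at the soft end points.
\end{enumerate}
Both integrals in \eqref{w0int} therefore converge. Their integrands vanish for four-dimensional loop momenta, so they are $\cO(\eps)$. This proves \eqref{r0} and removes $u_1$ from \eqref{w1int}. The only divergence left in \eqref{w1int} comes from $H_2$, with $y_1$ away from the polygon.

\paragraph{Infrared factorisation.} By \eqref{res}, this divergence is governed by $[\psi'|\Omega|\psi]$, which we now compute exactly in $\eps$. At $m_2=0$ write $m_1^2\cG_1=(\bar\D+\bar z)G_1(\D+z)-1$. Using \eqref{waves} and dropping scaleless integrals,
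\[
[\psi'|\Omega|\psi]=2\int_{y_1}\Big(1-\frac{z^2}\Delta\Big)[\psi'|G_1|\psi].
\]
Applying $G_1^{-1}$ to $\chi$ and $\chi'$ gives
\[
G_1\la i|z|\psi]=\chi-\Delta G_1\chi,\qquad [\psi'|\bar z|i\ra G_1=\chi'-\Delta\chi'G_1 .
\]
Insert $z^2=\bar z\big(|q\ra\la i|-|i\ra\la q|\big)z$ and use these two relations. The denominator $\Delta$ cancels up to scaleless terms, leaving
\begin{align*}
[\psi'|\Omega|\psi]&=-2\int_{y_1}\sum_{b\le a}(G_1)_{ba}\,[\psi_a-\psi_b|(\bar\ell_b+\bar z)|q\ra\rho_b\\
&=-2\int_{y_1}\sum_{b\le a}(G_1)_{ba}\,(\D_1^2)_{a-n,b}=-2w^{(1)}.
\end{align*}
The last sum is $\Tr\log(\D_1^2-m_1^2)$, with the vertex containing gluon $i$ singled out.

The collinear residue of $\frac12\Tr\tr(H_2\Omega)$ is thus $-w^{(1)}/(\xi(1-\xi))$. On side $i$ we have $D_{i-2}=\xi s_{i-1,i}$ and $D_{i+1}=(1-\xi)s_{i,i+1}$. So the same residues, and with them the soft limits, are those of
\begin{equation}
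-w^{(1)}\sum_{a=1}^n\frac{s_{a,a+1}}{D_{a-1}D_aD_{a+1}} .
\label{sub}
\end{equation}
The integral of \eqref{sub} is the first term of \eqref{r1}, in agreement with the universal pole structure~\cite{Catani}.

\paragraph{The finite part.} After subtracting \eqref{sub}, the $y_2$ integral converges and we may set $\eps=0$ in its integrand. Eqs.~\eqref{Om0} and \eqref{traces} give
\[
\tfrac12\Tr\tr(H\Omega_0)=\frac{\Tr(\Phi G)}{6m^2}.
\]
The left side is regular at $m=0$, so $\Tr(\Phi G_0)$ vanishes there. This trace is a combination of the linearly independent functions $\gamma_i$ and $1/D_a$ with constant coefficients. It therefore vanishes for all $m$. By \eqref{G}, \eqref{N} and \eqref{prod}, the four-dimensional integrand is
\begin{equation}
\tfrac16\Tr(N\Phi)=-\frac16\sum_{i=1}^n\sum_{j=i+1}^{i+n-3}C_{ij}\,\frac{\la ji\ra[i|\bar\ell_i\ell_j|j]}{D_{i-1}D_iD_{j-1}D_j}.
\label{boxes}
\end{equation}
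The terms with $j=i+1$ are one-mass triangles. They are the only divergent terms, so they cancel the subtraction \eqref{sub} exactly.

The other terms are finite chiral boxes~\cite{chiral}. The parity-odd part of each numerator integrates to zero. The even part is $\frac12(t_{i,j-1}t_{i+1,j}-t_{ij}t_{i+1,j-1})$ plus terms linear in the denominators. The constant multiplies a one-mass or two-mass-easy box~\cite{boxint} and gives $-{\rm Ls}_{ij}$, together with terms of the form $(-t)^{-\eps}/\eps^2$. The triangles give only terms of that form, and these cancel because the integral is finite. Each chiral box thus equals $-{\rm Ls}_{ij}$, with no rational term. This proves \eqref{r1}, and with it the separability conjecture at leading colour.

\subsection{Evaluation at four and five points}

For $j\le i+2$ we have $b_{ij}=P_{ij}\hat F_{ij}\bar P_{ij}/(2t_{ij})$. With $\tr_+(ijkl)=[ij]\la jk\ra[kl]\la li\ra$, this gives
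\begin{equation}
\la23\ra\la41\ra\Big(\tr(b_{12}b_{34})-\frac92[12][34]\Big)=\frac{\tr_+(1234)^2}{s_{12}s_{34}}-5\tr_+(1234).
\label{pair}
\end{equation}
For $n=4$ it follows that $w^{[2]}=-\frac1{36}(s_{13}^2+8s_{12}s_{23})$, the known rational term~\cite{4pt,KP}.

For $n=5$ the only other type of summand is $(i,j,k,l)=(1,3,4,5)$, which equals $s_{34}s_{15}-5\tr_+(1345)$. Using $\sum_{\rm cyc}[\tr_+(1234)+\tr_+(1345)]=-\sum_{\rm cyc}s_{12}s_{23}$ we find
\begin{equation}
w^{[2]}=-\frac1{36}\sum_{\rm cyc}\Big[\frac{\tr_+(1234)^2}{s_{12}s_{34}}+5s_{12}s_{23}+s_{12}s_{34}\Big],
\label{five}
\end{equation}
in agreement with~\cite{5pt}.

Ref.~\cite{LL} quotes the ratios $\widehat A^{(2),[k]}=w^{[k]}/(2w^{(1)}|_{\eps=0})$ at the Euclidean point
\[
s_{12}=-1,\quad s_{23}=-\tfrac{37}{78},\quad s_{34}=-\tfrac{2023381}{3194997},\quad s_{45}=-\tfrac{83}{102},\quad s_{15}=-\tfrac{193672}{606645}.
\]
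At five points $w^{(1)}|_{\eps=0}=-\frac1{12}\big(\sum_{\rm cyc}s_{12}s_{23}+\tr_5\big)$, where $\tr_5$ is twice the parity-odd part of $\tr_+(1234)$. The invariants fix $\tr_5$ up to a sign, and we take the negative root. Substitution by hand gives Table~\ref{tab}. Eq.~\eqref{r1} also reproduces the double pole $-2.5/\eps^2$ of $\widehat A^{(2),[1]}$ given there.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\tr_5$ & $\sum s_{12}s_{23}$ & $\sum s_{12}s_{34}$ & $\sum\tr_+(1234)^2/(s_{12}s_{34})$ & $\widehat A^{(2),[2]}$ & Ref.~\cite{LL}\\
\hline
$-0.91182$ & $1.86913$ & $2.18664$ & $9.29217$ & $3.6255$ & $3.6255$\\
\hline
\end{tabular}
\caption{The $(d_s-2)^2$ component of the five-gluon all-plus amplitude from Eq.~\eqref{five} at the Euclidean point. Sums are cyclic.}
\label{tab}
\end{table}

\section{Outlook}

Eqs.~\eqref{r0}--\eqref{r2} give the planar two-loop all-plus amplitude for every $n$, in the four-dimensional helicity scheme ($d_s=4$) as well as the 't Hooft-Veltman scheme ($d_s=4-2\eps$). The rational part has the same shape as the one-loop amplitude: a sum over four ordered legs, divided by the Parke-Taylor factor. We have compared it with earlier results only at four and five points. A numerical comparison with the six- and seven-gluon expressions~\cite{6pt,7pt} would test the $\Theta$ terms independently.

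Only the leading colour amplitude of the pure gauge theory has been evaluated here. Eqs.~\eqref{W12} and \eqref{W0} hold at full colour and to all orders in $\eps$. They are a natural starting point for the subleading colour terms and for the extended separability conjecture of~\cite{KP}.

\end{document}
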